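# The capacity of free-space wireless networks to within polylogarithmic factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $n$ randomly placed nodes in the plane that communicate over fixed line-of-sight channels. Let $P$ be the signal-to-noise ratio between neighbours, and let $\lambda\le 1$ be the wavelength in units of the node spacing. We prove that the throughput capacity is
$$\min\{nP,\ n,\ \sqrt n/\lambda\}$$
to within a power of $\log n$, for every such $\lambda$ and every polynomially bounded $P$. This gives the joint dependence of capacity on power, population and physical size. It also replaces the loss $e^{\Theta(\sqrt{\log n})}$ of hierarchical cooperation by a polylogarithm. For $P\ge1$ we determine the entire unicast and multicast capacity region to the same accuracy.

## 1. Introduction

### Model

The node positions $p_1,\dots,p_n$ are independent and uniform in $[0,L]^2$, where $L=\sqrt n$. They are then fixed and known to all nodes. In each channel use, node $v$ receives
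$$Y_v=\sum_{u\ne v}h(p_v-p_u)X_u+Z_v,\qquad h(z)=\frac{e^{i\kappa|z|}}{|z|},\qquad \kappa=\frac{2\pi}{\lambda}. \tag{1}$$
The noises $Z_v$ are independent $\mathcal{CN}(0,1)$. Each node has expected average power at most $P$ and may use any causal strategy. Both $P>0$ and $\lambda\in(0,1]$ may depend on $n$. After rescaling, the dense and extended networks of Lee and Chung [1] both have $P=\Theta(1)$.

For a permutation $\pi$, the *throughput* $T(\pi)$ is $n$ times the supremum of the common rates at which every node $u$ can reliably send to $\pi(u)$. "With high probability" (whp) means with probability tending to one as $n\to\infty$.

### Previous results

Multihop routing gives throughput of order $\sqrt n$ [2, 3]. Özgür, Lévêque and Tse [4] obtained $n^{1-\epsilon}$ by hierarchical cooperation, assuming independent channel phases. Franceschetti, Migliore and Minero [5] showed that wave propagation limits throughput to about $\sqrt n/\lambda$. For model (1) with $P$ bounded below, Lee and Chung [1] and, independently, Özgür, Lévêque and Tse [6] achieved $\min\{n,\sqrt n/\lambda\}^{1-\epsilon}$. Two basic questions remained.

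**How close to linear is the capacity?** Each level of the hierarchy costs a constant factor. The optimized schemes of Ghaderi, Xie and Shen [7], Xie [8], and Hong and Caire [9] therefore achieve $n\,e^{-\Theta(\sqrt{\log n})}$, even with independent phases. The upper bound is $O(n\log n)$ [4]. Interference alignment gives linear scaling when the phases vary independently over time [10], but that method does not apply to a fixed channel. For general traffic, Niesen, Gupta and Shah [11] found the balanced capacity regions to within $n^{o(1)}$, again with independent phases.

**What happens when both power and space are scarce?** The joint dependence on the number of nodes, the area and the power is posed as a goal in [6]. For $P<1$, running the schemes of [1, 6] in bursts gives only $P\min\{n,\sqrt n/\lambda\}^{1-\epsilon}$. Merzakreeva, Lévêque and Özgür [12] showed that beamforming does better, on a line and in the plane with $\lambda=1$. Haddad and Lévêque [13] found the low-power *broadcast* capacity for $\lambda=1$. To our knowledge, even the exponent of $T$ was unknown for general $(P,\lambda)$.

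### New results

Below, $c$ is an absolute constant. The proof gives $c=64$, and we have not tried to reduce it.

**Theorem 1 (throughput).** Let $T^*=\min\{nP,\,n,\,\sqrt n/\lambda\}$.

1. Whp, $T(\pi)\ge T^*/\log^c n$ for every $\pi$.
2. If $P\le n^a$ for a fixed $a>0$ and $\pi$ is uniformly random, then whp $T(\pi)\le C_aT^*\log^3n$.

Thus, when neither power nor space is scarce, every node can send at rate $1/\log^c n$. When both are scarce, the gain over bursty cooperation is polynomial. For example, at $P=\lambda=n^{-1/4}$ the exponent rises from $1/2$ to $3/4$.

Now consider general traffic. A *session* has one source and any set of destinations, and these nodes are its *terminals*. A traffic pattern assigns a rate to each session. The capacity region $\mathcal C$ is the set of achievable patterns. For a set $S$ of nodes, let $\Phi(S)$ be the total rate of the sessions that have terminals both inside and outside $S$.

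Subdivide $[0,L]^2$ dyadically. The *cells* of level $j=0,\dots,J$ have side $R_j=2^{j-J}L$, where $J$ is chosen so that $\log n\le R_0<2\log n$. We identify a cell with the set of nodes in it. Let $\mathcal R$ be the set of patterns satisfying
$$\Phi(\{v\})\le\min\{1,P\}\ \text{ for all nodes }v,\qquad \Phi(Q)\le \frac{\operatorname{side}(Q)}{\lambda}\ \text{ for all cells }Q .$$

**Theorem 2 (capacity region).** Whp, $(\log n)^{-c}\,\mathcal R\subseteq\mathcal C$. If $1\le P\le n^a$, then whp also $\mathcal C\subseteq C_a(\log n)^3\,\mathcal R$.

**Theorem 3 (other channel models).** Fix $\alpha\ge2$, and let $r$ denote the distance between $u$ and $v$. Whp the following hold for every $\pi$.

1. If the gains are $e^{i\theta_{uv}}r^{-\alpha/2}$, with independent uniform phases drawn once and known to all, then $T(\pi)\ge\min\{Pn^{2-\alpha/2},\,n\}/\log^cn$.
2. If the gains are $e^{i\kappa r}r^{-\alpha/2}$, then $T(\pi)\ge\min\{Pn^{2-\alpha/2},\,n,\,\sqrt n/\lambda\}/\log^cn$.

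For random $\pi$ and $P\le n^a$, both bounds are tight up to polylogarithmic factors whenever the first term is not the smallest.

Part 1 improves the $n^{1-\epsilon}$ of [4] to $n/\log^cn$. Part 2, at $P=1$, improves the bound $n^{1-\alpha/2}\min\{n,\sqrt n/\lambda\}^{1-\epsilon}$ of [1, Appendix D].

The main contribution is achievability. The upper bounds are cut-set bounds of the kind found in [4, 5]. We prove them directly for the kernel (1), because Theorem 2 needs them for every cell.

### Method

The scheme has two main components.

*Transfer with almost no growth (Section 5).* A cluster passes a distributed file to a cluster of half its diameter, without any node decoding it. The file grows only by a factor $1+O(1/\log n)$. We can therefore afford $\log n$ levels. The polylogarithmic costs of the radio transmissions add across levels instead of multiplying.

*A time-reversal amplifier (Section 4).* When a cluster has more nodes than spatial modes, two clusters bounce a signal between them and so evaluate a polynomial in their channel matrix. This amplifies all useful modes almost equally, using polylogarithmic energy per mode rather than per node.

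Several ingredients come from earlier work. The multiple-access form of the hierarchy is from [8, 14]. Quantizing and hashing is from [15], and the benefit of coarse quantization in deep networks is from [16]. Hong and Caire [9] used optimized quantization and binning in hierarchical cooperation, and observed that spatial reuse need only be paid for once. Back-and-forth beamforming of a common message is from [13], and iterated time reversal is a technique from acoustics [17]. The routing tree follows [11].

**Conventions.** Logarithms are base 2, $n$ is sufficiently large, and
$$\delta=1/\log n .$$
We write $X\lesssim Y$ for $X=O(Y)$, and $\tilde O$ hides a fixed power of $\log n$. Implied constants do not depend on $n,P,\lambda$. Block lengths tend to infinity with the network fixed. Protocols use shared randomness, which is removed in Section 6.

## 2. The propagation kernel

Let $B\subset[0,L]^2$ be a square of side $D$, where $\frac18\log n\le D\le L/2$. Let $H_B$ be the channel matrix from the nodes in $B$ to all nodes at distance at least $D$ from $B$. We bound its approximate rank and its norm. Both bounds come from one formula.

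**Lemma 1.** Let $\chi$ be bounded and compactly supported in $[0,\infty)$, and put $\hat\chi(\tau)=\int\chi(r)e^{-ir\tau}dr$. Let $F$ be the Fourier transform on $\mathbb R^2$ of $\chi(|z|)h(z)$. For $|\xi|=s>0$,
$$|F(\xi)|\le\sqrt2\int_0^\pi\frac{|\hat\chi(se^{-i\varphi}-\kappa)|}{\sqrt{\sin\varphi}}\,d\varphi .$$
Moreover, $|se^{-i\varphi}-\kappa|\ge\max\{|s-\kappa|,\ (s+\kappa)\sin(\varphi/2)\}$.

*Proof.* In polar coordinates the Jacobian cancels $1/|z|$, so
$$F(\xi)=\int_0^{2\pi}\hat\chi(s\cos\theta-\kappa)\,d\theta=2\int_{-s}^s\frac{\hat\chi(\tau-\kappa)}{\sqrt{s^2-\tau^2}}\,d\tau .$$
Since $\hat\chi$ is entire, we may move the contour to the lower semicircle $\tau=se^{-i\varphi}$. There $|s^2-\tau^2|=2s^2\sin\varphi$, which gives the first claim. The second follows from
$$|se^{-i\varphi}-\kappa|^2=(s-\kappa)^2\cos^2(\varphi/2)+(s+\kappa)^2\sin^2(\varphi/2).\qquad\blacksquare$$

**Lemma 2 (rank).** Fix $A>0$, and suppose $B$ contains at most $2D^2$ nodes. Then $H_B$ is entrywise within $n^{-A}$ of a matrix of rank $O_A(\min\{D^2,D/\lambda\}\log n)$.

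*Proof.* The claim is trivial if $\lambda\le1/D$, so assume $\lambda>1/D$. Then $\kappa\le2\pi L$. Let $m=\lceil(A+5)\log n\rceil$.

Choose $\chi$ equal to 1 on $[D,2L]$, supported in $[D/2,3L]$, with $|\chi^{(k)}|\le(Cm/D)^k$ for $0\le k\le m$. Such a function is obtained by convolving an indicator with $m+1$ uniform densities of width $D/(4m)$. In the same way, choose a product function $\psi$ on $\mathbb R^2$ that equals 1 on $B$ and is supported in the concentric square $B'$ of side $2D$.

Put $\Delta(\xi)=\big||\xi|-\kappa\big|$. Integrate by parts $m$ times, using $|e^{-ir\tau}|\le1$ for $\operatorname{Im}\tau\le0$, and apply Lemma 1. With $\omega=C'm/D=O_A(1)$, this gives
$$|F(\xi)|\lesssim L\min\{1,(\omega/\Delta(\xi))^m\},\qquad|\hat\psi(\xi)|\lesssim D^2\min\{1,(\omega/|\xi|)^m\}.$$

Let $y$ be a point of the network at distance at least $D$ from $B$. The function
$$f_y(x)=\psi(x)\chi(|x-y|)h(x-y)$$
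equals $h(x-y)$ on $B$, and $|\hat f_y|\le|\hat\psi|*|F|$. For every $\eta$, one of $|\eta|$ and $\Delta(\xi-\eta)$ is at least $\Delta(\xi)/2$. Also $\|F\|_1\lesssim L^3$ and $\|\hat\psi\|_1\lesssim m^2$. Hence
$$|\hat f_y(\xi)|\lesssim n^3\,(2\omega/\Delta(\xi))^m .$$

Expand $f_y$ in a Fourier series on $B'$. The frequencies lie in $(\pi/D)\mathbb Z^2$, and the coefficients are $\hat f_y(\xi)/(4D^2)$. For $w\ge1/D$, there are $O(D^2(\kappa+w)w)$ frequencies with $\Delta\le w$.

Discard the frequencies with $\Delta>4\omega$. Summing over dyadic ranges of $\Delta$ bounds the uniform error by $O(n^42^{-m})\le n^{-A}$. The remaining frequencies do not depend on $y$, and their number is $O((\kappa D+m)m)=O_A((D/\lambda)\log n)$. Each contributes a matrix of rank at most one. ∎

**Lemma 3.** Let $f_1,\dots,f_n$ be independent random vectors in a separable Hilbert space, with $\|f_i\|^2\le b$ and $\|\sum_i\mathbb Ef_if_i^*\|\le\mu$. Then $\|\sum_i f_if_i^*\|\le2\mu+4b\ln n$ with probability $1-O(n^{-3})$.

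*Proof.* By scaling and by taking increasing finite-rank projections, we may assume that $b=1$ and that the dimension is finite. Put $Y=\sum f_if_i^*$. The matrix Chernoff estimate [18, Lemmas 3.4 and 5.8] gives
$$\mathbb E\operatorname{tr}e^Y\le\operatorname{tr}e^{(e-1)\mathbb EY}.$$
Subtract $\operatorname{tr}I$, and use $e^x-1\le xe^x$ and $\operatorname{tr}\mathbb EY\le n$. This yields $\mathbb E(e^{\|Y\|}-1)\le2ne^{2\mu}$. Now apply Markov's inequality. ∎

**Lemma 4 (norm).** With probability $1-O(n^{-3})$, $\ \|H_B\|^2\lesssim\max\{1,\lambda D\}\log^2n$.

*Proof.* Put $g=\max\{1,\lambda D\}$, $\chi=1_{[D,2L]}$ and $k(z)=\chi(|z|)h(z)$.

*The continuous operator.* For $\operatorname{Im}\tau\le0$ we have $|\hat\chi(\tau)|\le\min\{2L,2/|\tau|\}$. With $s=|\xi|$, Lemma 1 gives
$$|F(\xi)|\lesssim\int_0^\pi\frac{(\sin\varphi)^{-1/2}\,d\varphi}{1/L+|s-\kappa|+(s+\kappa)\varphi}\lesssim\frac1{\sqrt{(s+\kappa)(|s-\kappa|+1/L)}} .$$

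For $f\in L^2(B)$, the arc-length integral of $|\hat f|^2$ over any circle $|\xi|=s$ is $O(D\|f\|^2)$. To see this, split the circle into four graphs of slope at most one. On a graph over the $\xi_1$-axis, apply Cauchy–Schwarz in $x_2$ and Plancherel in $x_1$. The other graphs are symmetric. Therefore
$$\|k*f\|^2\lesssim D\|f\|^2\int_0^\infty\frac{ds}{(s+\kappa)(|s-\kappa|+1/L)}\lesssim\frac D\kappa\log(\kappa L)\,\|f\|^2\lesssim g\log n\,\|f\|^2 .$$
The last step uses $(D/\kappa)\log(\kappa/D)\le1$.

*Sampling the transmitters.* Apply Lemma 3 to $f_u=1_{\{p_u\in B\}}k(\cdot-p_u)\in L^2(\mathbb R^2)$. Here $\|f_u\|^2\lesssim\log n$. The node density is one, so $\|\sum\mathbb Ef_uf_u^*\|$ is the squared norm of the operator just bounded. Thus $\|\sum f_uf_u^*\|\lesssim g\log^2n$. Equivalently,
$$\Big\|\sum_{u\in B}c_uf_u\Big\|^2\lesssim g\log^2n\sum_{u\in B}|c_u|^2\qquad\text{for all }(c_u). \tag{2}$$

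*Sampling the receivers.* Condition on the nodes in $B$ and their positions. We may assume that (2) holds and, by Chernoff's bound, that there are at most $2D^2$ such nodes. The other nodes are independent and uniform outside $B$, with total density at most 2. Each gives either a row of $H_B$, of squared norm at most 2, or a zero row. By (2), the expected sum of the outer products of these rows has norm $O(g\log^2n)$. A second application of Lemma 3 completes the proof. ∎

**The typical network.** The *hub* of a cell of side $R$ is the concentric square of side $R/8$, or the set of nodes in that square. Whp all of the following hold:

- Every cell, hub and quarter of a hub contains between half and twice its expected number of nodes.
- The bound of Lemma 4 holds for every hub.
- No two nodes are within distance $1/n$.

These follow from union bounds. For the first, note that every area involved is $\Omega(\log^2n)$. From now on we fix such a placement.

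## 3. Upper bounds

Let $H$ be the channel matrix from a set $S$ to its complement. Every input covariance has trace at most $nP$, and the reverse channel is $H^{\mathsf T}$. The cut-set bound, applied in both directions, gives
$$\Phi(S)\le2\log\det(I+nPHH^*).$$
Suppose that $P\le n^a$ and that $H$ is entrywise within $n^{-a-2}$ of a matrix of rank $k\ge1$. The squared singular values after the $k$-th then sum to at most $n^{-2a-2}$. Since $\|H\|^2\le n^4$, we get $\Phi(S)=O_a(k\log n)$. In particular, $\Phi(\{v\})=O_a(\log n)$.

Let $Q$ be a cell of side $R$. The level-0 cells in $Q$ that touch $\partial Q$ contain $O(R\log n)$ nodes. Partition the rest of $Q$ into the maximal cells that do not touch $\partial Q$. Such a cell, of side $D$, is at distance at least $D$ from $\partial Q$. Its parent touches $\partial Q$, so there are $O(R/D)$ such cells of side $D$.

Apply Lemma 2 to each of them and sum over the $O(\log n)$ values of $D$. This gives $k=O_a((R/\lambda)\log^2n)$, and hence
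$$\Phi(Q)=O_a\big((R/\lambda)\log^3n\big).$$
This proves the outer bound in Theorem 2.

For Theorem 1(2), whp at least $n/8$ pairs leave a given quadrant, so $T=O_a((L/\lambda)\log^3n)$. The single-node bound gives $T=O_a(n\log n)$. Finally,
$$\mathbb E\sum_{v\ne1}|p_v-p_1|^{-2}\,1_{\{|p_v-p_1|\ge1/n\}}\lesssim\log n .$$
By Markov's inequality, whp the squared gains from node 1 sum to at most $\log^2n$. Whp $\pi(1)\neq1$, and then the common rate is at most $\log(1+P\log^2n)$. Thus $T\lesssim nP\log^2n$. ∎

## 4. The time-reversal amplifier

A *stage* is a choice of a level $j\ge1$ and one of the four child positions. In a stage, all level-$j$ cells $Q$ work simultaneously, each with its child $Q'$ in that position. Write
$$R=R_j,\qquad g=g_j=\max\{1,\lambda R\}.$$
Thus $R^2/g=\min\{R^2,R/\lambda\}$, and $g$ is roughly the number of nodes per spatial mode.

Let $H=H_Q$ be the channel matrix from the hub of $Q$ to the hub of $Q'$. For another level-$j$ cell $\tilde Q$, let $H_{Q\tilde Q}$ be the matrix from the hub of $\tilde Q$ to the hub of $Q'$.

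The hubs of $Q$ and $Q'$ are at least $5R/32$ apart, and both are at least $7R/32$ from $\partial Q$. Summing over rings of cells and using Lemma 4, we obtain two properties.

**(H1)** The entries of $H$ have modulus $\Theta(1/R)$, so its rows and columns have norm $O(1)$. Each row of the concatenated matrix $[H_{Q\tilde Q}]_{\tilde Q\ne Q}$ has squared norm $O(\log n)$.

**(H2)** There is a number $\Lambda=4^t=\Theta(g\log^2n)$, with $t$ an integer depending only on the level, such that
$$\|H\|^2\le\Lambda,\qquad\Big\|\sum_{\tilde Q\ne Q}H_{Q\tilde Q}H_{Q\tilde Q}^*\Big\|\le\Lambda .$$

The same bounds hold in the reverse direction, from child hubs to parent hubs. Note that $t=O(\log n)$. Set
$$q=\lceil\delta^{-7}\rceil,\qquad M=H/\sqrt\Lambda,\qquad\Pi=I-(I-M^*M)^q,\qquad G=H\Pi^t .$$
Then $0\preceq\Pi\preceq I$. We first show that $G$ is close to $H$, and then that $G$ can be implemented with little energy.

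**Lemma 5.** $\|H-G\|_F^2\lesssim\delta^3R^2$.

*Proof.* A singular value $s$ of $H$ contributes $s^2(1-p^t)^2$, where $p=1-(1-s^2/\Lambda)^q$. This is at most $s^2$. It is also at most $ts^2e^{-qs^2/\Lambda}\le t\Lambda/q$.

By Lemma 2 with $A=2$, all but $O(R^2g^{-1}\log n)$ singular values have squares summing to at most $n^{-2}$. The total is therefore $O(R^2q^{-1}\log^4n)+n^{-2}$. ∎

Call a node $u$ in the hub of $Q$ a *relay* if column $u$ of $H-G$ has norm at most $\delta$ for all four child positions. At level 0, every hub node is a relay. Let $U(Q)$ be the set of relays of $Q$. By Lemma 5, only $O(\delta R^2)$ hub nodes fail to be relays. Hence $|U(Q)|=\Theta(R^2)$, and each child of $Q$ contains $\Theta(R^2)$ members of $U(Q)$.

For a random vector $z$, define two norms:
$$\|z\|_*=\|\mathbb Ezz^*\|^{1/2},\qquad\|z\|_\circ=\max_v(\mathbb E|z_v|^2)^{1/2}.$$
The first will control stability, and the second controls the energy of each node. A deterministic contraction does not increase $\|\cdot\|_*$. By (H1),
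$$\|Mz\|_\circ\lesssim\Lambda^{-1/2}\|z\|_*,\qquad\|M^*z\|_\circ\lesssim\Lambda^{-1/2}\|z\|_* . \tag{3}$$
A hub *holds* a vector if each of its nodes knows its own coordinate.

**Proposition 6.** Suppose the hub of each $Q$ holds a vector $x$ with independent $\mathcal{CN}(0,1)$ entries on $U(Q)$ and zeros elsewhere. There is a protocol using $\tilde O(1)$ channel uses and expected energy $\tilde O(1/g)$ per node, after which the hub of each $Q'$ holds $y=Gx+e$, where
$$\mathbb E[e\mid x]=0,\qquad\|e\|_\circ\le\sigma:=\delta^9,\qquad\|y\|_\circ\lesssim1,\qquad\|y\|_*\le3\sqrt\Lambda .$$

Sending $x$ directly would cost energy 1 per node. The factor $1/g$ is what produces the term $nP$ in Theorem 1.

*Proof.* Put $\varepsilon=\delta^{18}$ and $\rho=\lceil\delta^{-38}\rceil$. Then $tq\varepsilon\lesssim\delta^{10}$.

*Step 1: one multiplication.* Suppose the hub of each $Q$ holds $z_Q$. Using fresh shared randomness, each cell picks a uniform sign and one of $\rho$ time slots uniformly, all independently. In its slot it transmits $\sqrt{\rho/\Lambda}\,z_Q$ times its sign. The hub of $Q'$ listens in that slot, removes the sign, and divides by $\sqrt\rho$. It obtains $Mz_Q+w$.

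The error $w$ has mean zero given the past. The random signs eliminate cross terms, so
$$\mathbb Eww^*=\frac1{\rho\Lambda}\sum_{\tilde Q\ne Q}H_{Q\tilde Q}\,\mathbb E[z_{\tilde Q}z_{\tilde Q}^*]\,H_{Q\tilde Q}^*+\frac1\rho I .$$
Suppose $\|z_{\tilde Q}\|_*\le s$ for all cells, where $1\le s\le4\sqrt\Lambda$. By (H2), $\|w\|_*^2\le(s^2+1)/\rho$. By (H1), $\|w\|_\circ^2\lesssim(\log n)/\rho$. Thus
$$\|w\|_*\le\varepsilon s,\qquad\|w\|_\circ\le\varepsilon. \tag{4}$$

The reverse channel is $H^{\mathsf T}$. If the child hubs conjugate before sending and the parent hubs conjugate after receiving, the same procedure multiplies by $M^*$. It satisfies the same bounds.

*Step 2: the protocol.* Start with $z_0=x$. In round $k=0,\dots,t-1$, put $a_0=z_k$. For $i=0,\dots,q-1$, use Step 1 twice to compute
$$f_i=Ma_i+w_i,\qquad o_i=M^*f_i+w_i',\qquad a_{i+1}=a_i-o_i .$$
Then set
$$z_{k+1}=2(z_k-a_q)=2\sum_{i<q}o_i .$$
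All additions are local to the nodes. Without errors we would have $z_{k+1}=2\Pi z_k$. After the last round, one more multiplication gives $y=Mz_t+w$.

*Step 3: stability.* We claim that, in all cells,
$$\|2^{-k}z_k-\Pi^kx\|_*\le8kq\varepsilon . \tag{5}$$
This is trivial for $k=0$. Assume it for $k$. Then $\|z_k\|_*\le2\cdot2^k$.

Each $a_i$ and $f_i$ in round $k$ equals a contraction applied to $z_k$, plus at most $2q$ errors of that round, each multiplied by a contraction. Induct on the multiplications within the round, using (4) with $s=4\cdot2^k$. Every error then has norm at most $4\varepsilon2^k$, and every $a_i$ and $f_i$ has norm at most $(2+8q\varepsilon)2^k\le4\cdot2^k$. It follows that
$$\|z_{k+1}-2\Pi z_k\|_*\le8q\varepsilon\,2^{k+1}.$$
Since $\|\Pi\|\le1$, this proves (5) for $k+1$.

*Step 4: the output.* Because $2^t=\sqrt\Lambda$,
$$e=H(2^{-t}z_t-\Pi^tx)+w .$$
By (H1), (4) and (5), $\|e\|_\circ\lesssim tq\varepsilon\lesssim\delta^{10}$. The vector $e$ is a fixed linear function of the multiplication errors, so $\mathbb E[e\mid x]=0$. Each row of $G$ has norm at most that of the corresponding row of $H$, so $\|y\|_\circ\lesssim1$. Since $\|z_t\|_*\le2\sqrt\Lambda$, we also have $\|y\|_*\le3\sqrt\Lambda$.

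*Step 5: the cost.* By (3) and (4), $\|f_i\|_\circ$ and $\|o_i\|_\circ$ are $O(1)$ in every round. Hence $\|z_k\|_\circ$ and $\|a_i\|_\circ$ are $O(q)$. There are $2qt+1$ multiplications. Each takes $\rho$ channel uses and expected energy $O(\rho q^2/\Lambda)$ per node. ∎

## 5. Transferring a file with almost no growth

A file is *spread* over a set of nodes if they hold equal shares of it, up to rounding.

**Proposition 7.** In a stage, suppose each $Q$ has a file of $\ell$ bits spread over $U(Q)$. For large $\ell$, there is a protocol with these properties.

1. It takes time $\tilde O(\ell g/R^2)$ and expected energy $\tilde O(\ell/R^2)$ per node.
2. It produces, for each $Q$, a file of $(1+O(\delta))\ell$ bits spread over $U(Q')$.
3. The old file of $Q$ can be recovered from its new file and the shared randomness. The error probability tends to zero as $\ell\to\infty$, uniformly in the contents of all the files.

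*Proof.* Let $r_0=c_0\delta/\Lambda$, where $c_0$ is a small constant. Choose $b=\Theta(\ell/(r_0R^2))$ so that each relay holds at most $br_0$ bits.

Each relay encodes its share with its own random $\mathcal{CN}(0,1)$ codebook of length $b$. We apply Proposition 6 to each of the $b$ symbols, with fresh randomness. This gives property 1. For any fixed contents of the files, the $b$ runs are independent and identically distributed.

Fix $Q$, call its file $W$, and write $U'=U(Q')$. In each run, each $v\in U'$ keeps its sample with probability $1/g$. If it does, it records $[y_v+\zeta_v]$. Here $[\cdot]$ denotes the nearest Gaussian integer, and the dither $\zeta_v$ is uniform on the unit square. The coins and dithers are independent and shared. Let $K_v$ be the sequence recorded by $v$.

As usual for subtractive dither, $\hat y_v=[y_v+\zeta_v]-\zeta_v$ equals $y_v$ plus an error that is uniform on a centred unit square. These errors are independent of each other and of $(x,y)$. Thus $\|\hat y\|_\circ\lesssim1$ and $\|\hat y\|_*^2\lesssim\Lambda$.

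*Step 1: any $\delta$-fraction of the records determines $W$.* Let $V\subseteq U'$ with $|V|\ge\delta|U'|$, and let $u\in U(Q)$. Let $\eta_v$ indicate that $v$ kept its sample, and define
$$\tau=g\sum_{v\in V}\eta_v\overline{H_{vu}}\,\hat y_v,\qquad\nu=\sum_{v\in V}|H_{vu}|^2 .$$
By (H1), $\nu\gtrsim\delta$. Since $u$ is a relay,
$$|\mathbb E\,\tau\overline{x_u}|=\Big|\sum_{v\in V}\overline{H_{vu}}G_{vu}\Big|\ge\nu-\delta\sqrt\nu\ge\nu/2 .$$
Averaging first over the coins gives
$$\mathbb E|\tau|^2\le\nu\|\hat y\|_*^2+g\nu\|\hat y\|_\circ^2\lesssim\nu\Lambda .$$
Because $x_u$ is Gaussian, the linear-estimation bound on mutual information applies:
$$I(x_u;\tau)\ge-\log\Big(1-\frac{|\mathbb E\,\tau\overline{x_u}|^2}{\mathbb E|\tau|^2}\Big)\gtrsim\frac\delta\Lambda .$$
For small $c_0$ this exceeds $r_0$. The channel $x_u\to\tau$ is memoryless, so by the random coding theorem the share of $u$ can be decoded with vanishing error probability.

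The number of pairs $(u,V)$ does not depend on $b$. Hence there are decoders $\mathrm{Dec}_V$ such that, with probability tending to one,
$$\mathrm{Dec}_V\big((K_v)_{v\in V}\big)=W\quad\text{for all }V\subseteq U'\text{ with }|V|\ge\delta|U'| . \tag{6}$$

*Step 2: $W$ nearly determines the records.* Let $K_v^0(W)$ be the sequence that $v$ would record if $e$ were zero. It depends only on $W$ and the shared randomness.

For real $s,s'$ and $\zeta$ uniform on $[0,1)$, we have $\mathbb E\,|[s+\zeta]-[s'+\zeta]|=|s-s'|$. So each real coordinate of $K_v-K_v^0(W)$ has expected absolute value at most $\sigma$.

Let $m_v$ be the number of samples that $v$ kept. Let $\mathcal D_v$ be the set of vectors in $\mathbb Z^{2m_v}$ with $\ell^1$-norm at most $3\sigma m_v$. By the law of large numbers, with probability tending to one, all $m_v\le2b/g$ and
$$K_v-K_v^0(W)\in\mathcal D_v\quad\text{for all }v\in U'. \tag{7}$$
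These sets are small:
$$|\mathcal D_v|\le\sigma^{-3\sigma m_v}\Big(\sum_{k\in\mathbb Z}\sigma^{|k|}\Big)^{2m_v}\le2^{O(m_v\sqrt\sigma)}\le2^{\delta br_0}.$$
The last inequality holds because $\sqrt\sigma=\delta^{4.5}$, while $\delta r_0=\Theta(\delta^4/g)$.

*Step 3: hashing.* Each $v\in U'$ applies an independent, uniformly random hash function to $K_v$, with output length
$$\beta=\Big\lceil\frac{\ell}{(1-\delta)|U'|}+2\delta br_0\Big\rceil .$$
The hash values form the new file. Since $br_0|U'|=O(\ell)$, its length is $(1+O(\delta))\ell$. This is property 2.

The decoder looks for a pair $(\tilde W,\tilde K)$ that satisfies (6) and (7) and has the observed hash values. Condition on everything except the hash functions, and suppose that the events of Steps 1 and 2 hold. Then the true pair qualifies.

Consider any pair satisfying (6) and (7), and let $S=\{v:\tilde K_v\ne K_v\}$.

- If $|S|\le(1-\delta)|U'|$, then (6) with $V=U'\setminus S$ forces $\tilde W=W$. Such a pair causes no error.
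- For a given larger $S$, there are at most $2^{\ell+\delta br_0|S|}$ pairs. Each matches the hash values with probability $2^{-\beta|S|}$, and $\beta|S|\ge\ell+2\delta br_0|S|$.

The probability that a wrong file qualifies is therefore at most $2^{|U'|}2^{-\delta br_0}$. This tends to zero as $\ell\to\infty$. ∎

## 6. Proof of achievability

**Lemma 8.** Suppose each node has at most $\ell$ bits for each other node in its level-0 cell. All these messages can be delivered reliably in time $\tilde O(\ell)$, with expected energy $\tilde O(\ell)$ per node.

*Proof.* Colour the level-0 cells periodically with four colours, and activate one colour at a time. Each active cell serves its $O(R_0^4)$ ordered pairs in turn, using Gaussian codebooks of power $R_0^2$. The received signal power is at least $1/2$. Summing over rings of cells bounds the interference power by $O(\log n)$. Each active link therefore supports rate $\Omega(1/\log n)$. ∎

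**Proposition 9.** Fix a level $j\ge1$. Suppose that in every level-$j$ cell $Q$, each $u\in U(Q)$ has at most $\ell/R_j^2$ bits for each node $d\in Q$. All these messages can be delivered reliably in time $\tilde O(\ell g_j)$, with expected energy $\tilde O(\ell)$ per node.

*Proof.* Let $Q_i(d)$ be the level-$i$ cell containing $d$. After padding, the messages for $d$ form a file of $O(\ell)$ bits spread over $U(Q_j(d))$. Use Proposition 7 to move this file along
$$U(Q_j(d))\to U(Q_{j-1}(d))\to\dots\to U(Q_0(d)).$$
At each level, pad all files to a common length. Since $j\le\log n$, this length grows in total by a factor $(1+O(\delta))^j=O(1)$.

A level-$i$ cell contains $O(R_i^2)$ destinations, and all cells of that level work in parallel. So level $i$ needs $O(R_i^2)$ applications of Proposition 7. Together they take time $\tilde O(\ell g_i)$ and energy $\tilde O(\ell)$ per node. Sum over $i$, using $g_i\le g_j$.

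Finally, Lemma 8 brings the last file to $d$. Node $d$ then undoes the transfers in reverse order. ∎

### The inner bound in Theorem 2

Take a pattern in $\mathcal R$. Give each session a message whose length is $N$ times its rate, where $N\to\infty$.

*Routes.* For a cell $Q$ with parent $Q^+$, define its *gateway* as $\Gamma(Q)=U(Q^+)\cap Q$. It contains $\Theta(\operatorname{side}(Q)^2)$ nodes.

Consider a source $s$ and a destination $d$. If they share a level-0 cell, send the message directly. Otherwise, let $i$ be the highest level at which their cells differ, and use the route
$$s\to\Gamma(Q_0(s))\to\dots\to\Gamma(Q_i(s))\to\Gamma(Q_i(d))\to\dots\to\Gamma(Q_0(d))\to d .$$
A multicast session uses the union of these routes, traversing each arrow once. At every gateway the message is spread. Along an arrow, each node divides its share equally among the nodes of the next set.

*Arrows between gateways.* At most eight such arrows leave $\Gamma(Q)$: one to the parent, three to siblings and four to children. Each starts in $U(Q^+)$ and ends inside $Q^+$, so Proposition 9 applies to it. Each carries only sessions counted in $\Phi(Q)$.

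Let $R$ be the side of $Q$, and let $j$ be the level of $Q^+$. A pair of nodes carries $O(N\Phi(Q)/R^4)$ bits. The constraints defining $\mathcal R$ give
$$\Phi(Q)\le\min\{2R^2P,\ 2R^2,\ R/\lambda\}\lesssim R^2\min\{P,1/g_j\}.$$
We can therefore use Proposition 9 with $\ell=O(N\min\{P,1/g_j\})$. This takes time $\tilde O(N)$ and energy $\tilde O(NP)$ per node.

Process the upward and sideways arrows from the lowest level to the highest. Then process the downward arrows from the highest level to the lowest. This requires at most $2J$ such steps.

*The remaining arrows.* These stay inside level-0 cells. A pair $(u,v)$ carries at most $N(\Phi(\{u\})+\Phi(\{v\}))\le2N\min\{1,P\}$ bits. Lemma 8 handles them within the same time and energy bounds.

By adding idle time, we obtain a randomized code of duration $\tilde O(N)$ and expected power at most $P/4$ per node. It delivers all messages with error probability $\epsilon_N\to0$. The energy bounds hold for all file contents, so intermediate decoding errors do not affect them.

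*Removing the shared randomness.* Discard the realizations whose error probability exceeds $\sqrt{\epsilon_N}$. For large $N$ they have total probability at most $1/2$. Over the remaining realizations, the mean vector of node powers is at most $P/2$ in every coordinate.

By Carathéodory's theorem, this mean is a convex combination of the power vectors of $n+1$ of the remaining deterministic codes, with weights $\theta_i$. Take $2(n+1)$ frames, use code $i$ in $\lfloor2(n+1)\theta_i\rfloor$ of them, and leave the rest idle. The resulting deterministic code meets every power constraint and retains at least half the rate. Its error probability is at most $2(n+1)\sqrt{\epsilon_N}\to0$.

*The exponent.* The hidden factors are $O(\log^{60}n)$ in Proposition 6, with energy measured in units of $1/\Lambda$. They become $O(\log^{61}n)$ in Proposition 7, $O(\log^{62}n)$ in Proposition 9, and $O(\log^{63}n)$ here. So $c=64$ suffices. ∎

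### Theorem 1(1)

Give each pair of the permutation the rate $r=\frac14\min\{P,1,1/(\lambda L)\}$. Then $\Phi(\{v\})\le2r$ for every node. For a cell of side $R$, we have $\Phi(Q)\le4R^2r\le R/\lambda$. The pattern therefore lies in $\mathcal R$, and $nr=T^*/4$. Apply Theorem 2, whose proof leaves room in $\log^cn$ for the factor 4. ∎

## 7. Proof of Theorem 3

Put $\gamma=\alpha/2-1$. Constants may now depend on $\alpha$. At a level of side $R$, multiply every transmitted signal by $R^\gamma$. This multiplies the energy by at most $n^{\alpha/2-1}$ and gives effective gains of modulus $(R/r)^\gamma/r$.

All distances in a stage are $\Omega(R)$, so (H1) still holds. The signal and interference estimates of Lemma 8 also hold. It remains to establish Proposition 6 and the abundance of relays. Sections 5 and 6 then apply, with $P$ replaced by $Pn^{1-\alpha/2}$.

**Part 1.** Condition on the positions. Consider the effective matrix from all transmitting hubs to one receiving hub. Its columns are independent and have norm $O(1)$. The expected sum of their outer products is diagonal, with entries $O(\log n)$. Lemma 3 therefore gives (H2) with $g=1$.

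No amplifier is needed. Take $G=H$, let every hub node be a relay, and put $y=\sqrt\Lambda\,(Mx+w)$, using a single multiplication. Since $\sqrt\Lambda\,\varepsilon\le\sigma$, (4) gives all the conclusions of Proposition 6. With $g=1$, the routing argument needs only the single-node constraints.

**Part 2.** In Lemmas 2 and 4, multiply the cutoff $\chi(r)$ by $(D/r)^\gamma$. In Lemma 2, Leibniz's rule preserves the bounds $|\chi^{(k)}|\lesssim(Cm/D)^k$. In Lemma 4, the new cutoff is bounded by 1 and has total variation 2, so the bound on $\hat\chi$ is unchanged. Both lemmas therefore hold for the effective gains. The channel is still reciprocal, so Section 4 applies unchanged.

**Tightness.** All gains are polynomially bounded. The single-node bound of Section 3 therefore gives $T=O(n\log n)$ in both models. In the second model Lemma 2 holds, so Section 3 also gives $T=O((\sqrt n/\lambda)\log^3n)$. ∎

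## 8. What remains open

The results are asymptotic. The exponent $c$ is large, and we place no limit on delay or decoding complexity. We do not decide whether a strictly constant rate per node is possible on a fixed channel, a question raised in [8]. Theorem 1 shows that any obstruction is at most polylogarithmic. For $\alpha>2$ with line-of-sight phases, we do not determine the capacity when the power term in Theorem 3 is the smallest.
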